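# Commutative Rings of Scalar Partial Differential Operators and Curves of Higher Genus

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In this article we construct commutative rings of *scalar* differential operators in two variables whose spectral surfaces are of general type and are not dominated by any product of curves. We then determine the nature of the coefficients of all elliptic rings of rank one, in any number of variables, and the form of the Schrödinger operators that such rings contain.

Let $\mathcal D$ be the ring of scalar differential operators in $x=(x_1,\dots,x_n)$ with coefficients holomorphic near $0$. We call a commutative subalgebra $A\subset\mathcal D$ *elliptic* if its principal symbols do not depend on $x$ and those of positive degree have no common zero in $\mathbb C^n\setminus\{0\}$. The symbols span a graded ring $R\subset\mathbb C[\xi]$ over which $\mathbb C[\xi]$ is finite. Hence $A$ is a finitely generated domain, and its spectral variety $\operatorname{Spec}A$ has dimension $n$.

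The *rank* of $A$ is the number of independent common eigenfunctions at a general point of $\operatorname{Spec}A$. It equals the degree of $\mathbb C(\xi)$ over the field of fractions of $R$. Elliptic rings of rank one are the multidimensional counterpart of finite-gap operators. In the terminology of [1], they are the systems that are both strongly and algebraically integrable.

Take three finite-gap operators $\partial^2-u_i$, $i=1,2,3$, regular at $0$, with smooth spectral curves
$$\Gamma_i:\ w_i^2=f_i(z_i),\qquad \deg f_i=2g_i+1,$$
and Baker–Akhiezer functions $\psi_i(x,P_i)$, $P_i\in\Gamma_i$. Any three hyperelliptic curves can be used. Fix $E\in\mathbb C$ and nonzero numbers $c_i$ with $c_1+c_2+c_3=0$. Let $S$ be the surface
$$c_1z_1+c_2z_2+c_3z_3=E$$
in $\Gamma_1\times\Gamma_2\times\Gamma_3$.

Our main result is the following.

**Theorem 1.** *There is an elliptic commutative ring $A$ of rank one of scalar differential operators in two variables $x,y$ with the following properties.*

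1. *The spectral variety of $A$ is birational to $S$, and the common eigenfunction is*
$$\psi=\psi_1(x,P_1)\,\psi_2(y,P_2)\,\psi_3(-x-y,P_3),\qquad (P_1,P_2,P_3)\in S.\tag{1}$$
2. *The coefficients are polynomials in $u_1(x)$, $u_2(y)$, $u_3(-x-y)$ and their derivatives.*
3. *If all $g_i\ge2$, then $S$ is of general type and is not dominated by a product of two curves.*

By the last property, $A$ cannot be obtained from a product of two rings of ordinary differential operators by changes of variables, Darboux transformations or passage to subrings.

**Corollary 1.** *Suppose that the $u_i$ are smooth and real with a common period, and that $c_i$ and $E$ are real. Then $A$ is spanned by operators with smooth real doubly periodic coefficients. It contains an operator that is elliptic on $\mathbb R^2$. The Bloch variety of every such operator is the closure of the image of the algebraic surface $S$.*

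Thus there are nonseparable smooth real doubly periodic scalar operators that are finite-gap at all energy levels.

Commutative rings attached to multidimensional varieties were constructed by Nakayashiki [2] for abelian varieties, by Mironov [3] for intersections of theta-divisors, and by Rothstein [4] for general projective varieties. These are rings of matrix operators. The problem of finding spectral surfaces of scalar operators was raised in [5] and [6]. Zheglov [7] classifies commutative rings in a completion of $\mathcal D$, whose elements need not be differential operators.

The scalar elliptic rings of rank one known to us from earlier work are of two kinds. Some are assembled from ordinary differential operators. The others have rational, trigonometric or elliptic coefficients: these are the Calogero–Moser systems, their deformations and their Darboux transforms [1, 8, 9, 10]. Smooth real operators that are finite-gap at all energies were sought in [11] among the Nakayashiki operators. Feldman, Knörrer and Trubowitz [12] proved that there are no nonseparable ones among two-dimensional Schrödinger operators with a real potential.

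In one variable, Krichever [13] proved that the coefficients of a ring of rank one are expressed in theta-functions. Our second theorem extends this to all dimensions. By an *abelian function* on $\mathbb C^n$ we mean a function $f\circ\epsilon$, where $f$ is a rational function on a connected commutative algebraic group $B$ and $\epsilon:\mathbb C^n\to B$ is a holomorphic homomorphism with Zariski dense image. Degenerate cases, such as rational functions and exponentials, are included. Abelian functions form a differential field.

**Theorem 2.** *Let $A\subset\mathcal D$ be an elliptic commutative ring of rank one. After conjugation by a function, its coefficients extend meromorphically to $\mathbb C^n$. There are finitely many linear forms $\alpha\cdot x$ such that every coefficient is a rational expression in abelian functions of the single variables $\alpha\cdot x$. All poles lie on hyperplanes $\alpha\cdot x=\mathrm{const}$.*

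So the dependence on one-variable functions in Theorem 1 is forced. The proof also shows that if the coefficients are functions on a simple abelian variety, then they depend on one variable only. Hence coefficients of Nakayashiki's type cannot occur in the scalar case.

The third theorem shows that the presence of a Schrödinger operator excludes the phenomenon of Theorem 1. We write $\langle\cdot,\cdot\rangle$ for the standard bilinear form on $\mathbb C^n$.

**Theorem 3.** *Suppose that an elliptic commutative ring of rank one contains $\Delta-V$. Then in suitable orthonormal coordinates*
$$V=u_1(x_1)+\dots+u_r(x_r)+\sum_\alpha m_\alpha(m_\alpha+1)\langle\alpha,\alpha\rangle\,\wp_\alpha(\langle\alpha,x\rangle+a_\alpha)+\mathrm{const},$$
*where:*

- *the $u_i$ are finite-gap potentials;*
- *the sum over $\alpha$ is finite, the vectors $\alpha$ are nonisotropic and orthogonal to the first $r$ axes, and the $m_\alpha$ are positive integers;*
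- *each $\wp_\alpha(s)$ is a Weierstrass function, $\sin^{-2}s$ or $s^{-2}$, and terms with nonorthogonal vectors have the same function $\wp_\alpha$.*

*Along every polar hyperplane, with unit normal coordinate $t$, the potential has the form $m(m+1)t^{-2}+O(1)$ for an integer $m\geq1$, and its expansion contains none of the powers $t,t^3,\dots,t^{2m-1}$.*

The last requirement is the locus condition of [9]. Thus, apart from one-dimensional summands, only potentials of generalized Lamé type [1] and their degenerations occur. The potential $V$ is given only as a germ; neither meromorphy nor periodicity is assumed. For meromorphic potentials, the linearity of the singularities and the locus condition have been studied before, see [9, 14, 15]. We do not consider the converse of Theorem 3, and we do not solve the locus equations.

In Section 2 we prove Theorem 1 by restricting a separable wave operator in three variables to a characteristic plane. In Section 3 we prove Theorem 2. In Section 4 we derive Theorem 3 by intersecting polar divisors in the group $B$.

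## 2. Restriction to a Characteristic Plane

In this section we construct the ring $A$. On a characteristic plane the symmetries of a wave equation become nonlocal operators, as in Dirac's front form of dynamics. In Lemma 1 we single out those that remain differential. In Lemma 2 we show that there are enough of them in the finite-gap case.

Put $H_i=\partial_{x_i}^2-u_i(x_i)$. Let $M_i$ be the monic operator of order $2g_i+1$ that commutes with $H_i$ and satisfies $M_i^2=f_i(H_i)$. Its coefficients are differential polynomials in $u_i$. Denote by $\tilde A$ the algebra generated by all $H_i$ and $M_i$, and by $\tilde A_N$ the space of its elements of order at most $N$. Put
$$L=c_1H_1+c_2H_2+c_3H_3.$$

The quotient $\tilde A/(L-E)$ is the ring of functions on the affine part of $S$. It is a domain. Indeed, on the plane $\sum c_iz_i=E$ the polynomials $f_i(z_i)$ have odd degree and vanish on lines of three different directions, so no product of distinct ones among them is a square.

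Introduce the following linear forms in the momenta $k_1,k_2,k_3$:
$$\zeta=c_1k_1+c_2k_2+c_3k_3,\qquad \mu=k_1-k_2,\qquad \kappa=2k_3-\zeta/c_3.$$
With $c=c_1c_2/c_3$ we have
$$c_1k_1^2+c_2k_2^2+c_3k_3^2=\kappa\zeta-c\mu^2,\qquad k_i=\kappa/2+(\text{a linear form in }\zeta,\mu).$$
Let $D_\kappa,D_\zeta,D_\mu$ be the corresponding constant vector fields. Then
$$L=D_\kappa D_\zeta-cD_\mu^2-\textstyle\sum c_iu_i.$$
The fields $D_\zeta$ and $D_\mu$ span the plane $\Sigma:\ x_1+x_2+x_3=0$. We use $x=x_1$ and $y=x_2$ as coordinates on $\Sigma$.

Consider the formal eigenfunctions $\psi_i=e^{k_ix_i}(1+O(k_i^{-1}))$. They satisfy $H_i\psi_i=k_i^2\psi_i$ and $M_i\psi_i=k_i^{2g_i+1}(1+O(k_i^{-2}))\psi_i$. Substitute
$$\zeta=(E+c\mu^2)/\kappa$$
and expand in powers of $\kappa^{-1}$. The product $\Psi=\psi_1\psi_2\psi_3$ becomes $e^{k\cdot x}(1+O(\kappa^{-1}))$, with coefficients polynomial in $\mu$. The eigenvalues give a homomorphism
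$$\iota:\tilde A\to\mathbb C[\mu]((\kappa^{-1})),\qquad F\Psi=\iota(F)\Psi .$$
Its kernel contains $L-E$ and its image has transcendence degree two, so the kernel is exactly $(L-E)$. If $F\in\tilde A_N$, then all monomials of $\iota(F)$ have total degree at most $N$ in $\kappa$ and $\mu$.

Denote by $\rho(F)$ the part of $\iota(F)$ that contains positive powers of $\kappa$. The kernel $A^\circ$ of $\rho$ is a subalgebra of $\tilde A$.

**Lemma 1.** *Every $F\in A^\circ$ can be written as $F=F_0+T(L-E)$, where $F_0$ involves only the derivations $D_\zeta$ and $D_\mu$. The map $F\mapsto F_0|_\Sigma$ is a ring homomorphism. Its image $A$ is isomorphic to $\iota(A^\circ)$ and has constant principal symbols.*

*Proof.* Modulo the left ideal generated by $L-E$, we can eliminate all monomials divisible by $D_\kappa D_\zeta$. This gives
$$F=F_0+\sum_{j=1}^J F_j(x,D_\mu)D_\kappa^j+T(L-E).$$
Apply both sides to $\Psi$ and divide by $e^{k\cdot x}$. The term $F_0$ produces no positive powers of $\kappa$, because $\zeta=O(\kappa^{-1})$. If $J\geq1$ and $F_J\ne0$, then the coefficient of $\kappa^J$ on the right is $F_J(x,\mu)\neq0$. On the left there are no positive powers of $\kappa$. Hence all $F_j$ with $j\geq1$ vanish.

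The operator $F_0$ is tangent to $\Sigma$, and $F_0\Psi=\iota(F)\Psi$ on $\Sigma$. Let $G$ be a nonzero operator on $\Sigma$. The part of $e^{-k\cdot x}G\Psi$ of highest total degree is the principal symbol of $G$ evaluated at $\zeta=c\mu^2/\kappa$, and this is not zero. So $F_0|_\Sigma$ is determined by $\iota(F)$, and its symbol is the leading part of $\iota(F)$. All the assertions follow. The lemma is proved.

**Lemma 2.** *The ring $A$ is elliptic of rank one, and its field of fractions is $\mathbb C(S)$.*

*Proof.* We first study symbols. The coordinate ring of the cone $\kappa\zeta=c\mu^2$ is the direct sum
$$\mathcal C=\mathbb C[\zeta,\mu]\oplus\mathcal P,\qquad \mathcal P=\kappa\,\mathbb C[\kappa,\mu].$$
On principal symbols, $\rho$ acts as the projection onto $\mathcal P$.

Put $s=\mu/\kappa$, so that $\zeta=c\kappa s^2$. The elements of $\mathcal C$ of degree $N$ are $\kappa^N$ times the polynomials in $s$ of degree at most $2N$. The projection onto $\mathcal P$ is reduction modulo $s^N$.

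The ring of symbols of $\tilde A$ is $\bigotimes_i\mathbb C[k_i^2,k_i^{2g_i+1}]$. Its image $\bar R$ in $\mathcal C$ contains the ideal $\Pi\,\mathcal C$, where
$$\Pi=\prod k_i^{2g_i},\qquad \deg\Pi=\gamma=2\sum g_i .$$
The polynomial $\Pi$ does not vanish at $s=0$. Therefore
$$\Pi\,\mathcal C\to\mathcal P\quad\text{is surjective in all degrees }N\ge2\gamma.\tag{2}$$

Let $R^\circ=\bar R\cap\mathbb C[\zeta,\mu]$. On the cone, $Q_i=\zeta k_i$ is a quadratic form in $\zeta,\mu$, and it equals $c\mu^2/2$ at $\zeta=0$. So $R^\circ$ contains the ideal of $\mathbb C[\zeta,\mu]$ generated by $Q=\prod Q_i^{2g_i}=\zeta^\gamma\Pi$.

At a nonzero root of $Q$ we have $\zeta\ne0$. This root lifts to a point of the cone at which $\Pi=0$ and some $k_i\neq0$. By (2), for every large even $N$ there is $h\in\mathcal C$ with $k_i^N-\Pi h\in R^\circ$, and this element does not vanish at the root. Thus the elements of $R^\circ$ of large degree have no common zero and generate the field $\mathbb C(\zeta,\mu)$.

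It remains to lift these symbols to $A$. Let $\mathcal P_N$ be the space of elements of $\mathcal P$ of degree at most $N$. By (2), the map $\rho(\tilde A_N)\to\mathcal P_N/\mathcal P_{N-1}$ is onto for $N\ge2\gamma$. Hence the codimension of $\rho(\tilde A_N)$ in $\mathcal P_N$ does not increase for such $N$, and it is eventually constant. It follows that
$$\rho(\tilde A_N)\cap\mathcal P_{N-1}=\rho(\tilde A_{N-1})\qquad\text{for large }N.$$
Let $p\in R^\circ$ have large degree $N$. Choose $F\in\tilde A_N$ whose symbol restricts to $p$. Then $\rho(F)\in\mathcal P_{N-1}$, so $\rho(F)=\rho(F')$ for some $F'\in\tilde A_{N-1}$. The element $F-F'\in A^\circ$ gives an operator of $A$ with symbol $p$. Hence $A$ is elliptic of rank one.

The space of elements of $A$ of order at most $N$ has dimension asymptotic to $N^2/2$. Their terms free of $\kappa$ are polynomials in $\mu$ of degree at most $N$. So there is $a\in A^\circ$ with $0\ne\iota(a)=O(\kappa^{-1})$. For every $F\in\tilde A$ we have $a^jF\in A^\circ$ when $j$ is large. Thus $A$ and $\tilde A/(L-E)$ have the same field of fractions. The lemma is proved.

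*Proof of Theorem 1.* For $(P_1,P_2,P_3)\in S$, the product $\prod\psi_i(x_i,P_i)$ is an eigenfunction of $\tilde A$ and is annihilated by $L-E$. By Lemma 1 its restriction (1) to $\Sigma$ is an eigenfunction of $A$. Together with Lemma 2 this gives the first assertion. The second assertion follows from the elimination in Lemma 1.

Suppose that all $g_i\ge2$. The surface $S$ dominates $\Gamma_1\times\Gamma_2$, so it is of general type. By the de Franchis theorem, a rational map from a product of two curves to a curve of genus at least two factors through one of the projections. If a product of curves dominated $S$, then two of the three maps to the $\Gamma_i$ would factor through the same projection. Two of the functions $z_i$ would then be algebraically dependent on $S$, which is false. Theorem 1 is proved.

All three potentials really occur in the operators. Write $\xi,\eta$ for the momenta conjugate to $x,y$. Then
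$$\zeta=c_1\xi+c_2\eta,\qquad Q_3=-\tfrac12(c_1\xi^2+c_2\eta^2),\qquad Q_1=Q_3+\xi\zeta,\qquad Q_2=Q_3+\eta\zeta .$$
Suppose that an operator of $A$ has principal symbol $p$ of degree $N$. Comparing terms in $F_0\Psi=\iota(F)\Psi$, we find that its symbol of order $N-2$ is, up to terms with constant coefficients,
$$-\frac\zeta2\left(\frac{p_\xi}{Q_1}\,u_1(x)+\frac{p_\eta}{Q_2}\,u_2(y)-\frac{p_\xi+p_\eta}{Q_3}\,u_3(-x-y)\right).$$

*Proof of Corollary 1.* The condition $\rho(F)=0$ is real, so $A$ is spanned by real operators. Their coefficients are smooth and doubly periodic by Theorem 1. Choose real operators of $A$ of the same order whose symbols have no common zero. The sum of their squares is elliptic on $\mathbb R^2$.

Let $H\in A$ be elliptic on $\mathbb R^2$. Its Bloch variety, the set of triples consisting of two multipliers and an eigenvalue, is an analytic hypersurface [16]. It contains the triples of the Bloch functions (1). Conversely, the Bloch solutions with a given triple form a finite-dimensional $A$-invariant space, which contains a common eigenfunction of $A$. Outside a curve in $\operatorname{Spec}A$, the only common eigenfunction is (1). The points of this curve carry finite-dimensional spaces of common eigenfunctions, so they contribute a set of dimension at most one to the Bloch variety. The corollary follows.

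## 3. Abelian Coefficients

In this section $A$ is an arbitrary elliptic ring of rank one. In Lemma 3 we restrict its eigenfunction to a curve and show that the coefficients are rational functions on an algebraic group. In Lemmas 4–6 we study their poles.

Fix generators of $A$ whose symbols generate $R$. Choose $d$ larger than their orders and such that the elements of $R$ of degree $d$ have no common zero. Take $L_1,\dots,L_n\in A$ of order $d$ with general symbols $p_1,\dots,p_n$.

**Lemma 3.** *After conjugation by a function, all coefficients of $A$ are abelian functions.*

*Proof.* We use the passage from a filtered module to a sheaf on a curve, as in [13, 17]. The ring $\mathbb C[\xi]$ is the normalization of $R$, so the conductor of $R$ is nonzero. By Bertini's theorem,
$$Z=\{p_1=\dots=p_{n-1}=0\}$$
is a reduced union of lines $\mathbb C\xi^{(\nu)}$, none of which lies in the zero set of the conductor. Hence $R\to\mathbb C[Z]$ is onto in large degrees. We normalize so that $p_n(\xi^{(\nu)})=1$.

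Consider the module
$$M=\mathcal D/(\mathcal DL_1+\dots+\mathcal DL_{n-1}),$$
on which $A$ acts from the right. The $p_i$ form a regular sequence, so each fibre $M_x$ has associated graded module $\mathbb C[Z]$. It is a free module of finite rank over $\mathbb C[z]$, where $z$ acts as $L_n$. Left multiplication by the $\partial_i$ is a flat connection on $M$ that commutes with $A$. Its matrices are polynomial in $z$, so the parallel transport $M_x\to M_0$ is entire in $z$.

Let $\Gamma^\circ$ be the spectrum of the image of $A$ in $\operatorname{End}M_0$. Put $z=k^d$. Take a basis of $M_x$ consisting of monomials, and divide each monomial by $k$ raised to its order. In this basis an element of $A$ of order $j$ with symbol $p$ acts as $k^j(p+O(k^{-1}))$, and the connection matrices are $k(\xi_i+O(k^{-1}))$. Here $p$ and $\xi_i$ denote multiplication operators on the finite set $Z\cap\{p_n=1\}$.

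The ring $R$ separates the points of this set. Therefore $\Gamma^\circ$ is a reduced curve. It is completed to a projective curve $\Gamma$ by smooth points $\infty_\nu$, one for each line of $Z$, with local parameter $k^{-1}$.

The module $M_x$ defines a torsion-free sheaf of rank one on $\Gamma^\circ$. We extend it to a sheaf $\mathcal F_x$ on $\Gamma$ by taking the class of $1$ as a generator near each $\infty_\nu$. Since $Z$ is reduced, the order of an element of $M_x$ is the greatest order of its poles at the $\infty_\nu$. Consequently,
$$H^0(\Gamma,\mathcal F_x)=\mathbb C\cdot1.$$

Parallel transport takes $1\in M_x$ to $\psi(x,P)\cdot1$, where $\psi(x,P)$ is the common eigenfunction at $P\in\Gamma$ with $\psi(0,P)=1$. Near $\infty_\nu$ this function is $\exp(k\,\xi^{(\nu)}\cdot x)$ times a holomorphic unit. Thus $\mathcal F_x\cong\mathcal F_0\otimes\mathcal L_x$, where $\mathcal L_x$ is the line bundle with these exponential transition functions. Up to a factor, $\psi$ is the only section of this sheaf.

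Take smooth points $P,P_0\in\Gamma^\circ$ at which $1$ generates $\mathcal F_0$; this excludes only finitely many points. The bundle $\mathcal L_x$ is trivialized over $\Gamma^\circ$. So $x\mapsto\mathcal L_x$ is a homomorphism into the generalized Jacobian of the curve obtained from $\Gamma$ by gluing $P$ to $P_0$.

By semicontinuity, $h^0(\mathcal F_0\otimes\mathcal L)=1$ for all $\mathcal L$ in a dense open subset of the Zariski closure of the image. The ratio of the values of the section at $P$ and $P_0$ is a rational function on this closure. Hence $\psi(x,P)/\psi(x,P_0)$ is an abelian function.

Conjugate $A$ by $\psi(x,P_0)$. The ideal of $Z$ contains no polynomials of degree less than $d$. So no nonzero operator of order less than $d$ annihilates all the functions $\psi(\cdot,P)$. The coefficients of a generator $F$ therefore form the unique solution of the linear equations
$$F\psi(\cdot,P)=F(P)\,\psi(\cdot,P),\qquad P\in\Gamma^\circ .$$
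These equations have coefficients in the field of abelian functions, so the solution lies in this field. The lemma is proved.

We now fix the conjugating function. Choose a point $\xi^*$ at which the gradients $\nabla p_i$ are independent, and let $p_i'(x,\xi)$ be the symbol of $L_i$ of order $d-1$. Conjugation by a function $g$ adds $b\cdot\nabla p_i$ to $p_i'$, where $b=\nabla\log g$.

The equations $p_i'(x,\xi^*)+b\cdot\nabla p_i(\xi^*)=0$ determine $b(x)$. The relations $[L_i,L_j]=0$ give $\nabla p_i\cdot\nabla_xp_j'=\nabla p_j\cdot\nabla_xp_i'$, which says that $b$ is closed. So we may assume that
$$p_i'(x,\xi^*)=0,\qquad i=1,\dots,n.\tag{3}$$

The coefficients remain abelian functions. We regard them as rational functions on a single group $B$, on which the $\partial_i$ act as invariant vector fields. The translates of $\epsilon(\mathbb C^n)$ will be called *leaves*. On a general leaf we obtain a commutative ring with the same symbols as $A$.

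We add the $L_i$ to the generators. We say that a coefficient of an operator of order $N$ has *weight* $j$ if it stands at a derivative of order $N-j$.

**Lemma 4.** *Let $v$ be a discrete valuation, trivial on $\mathbb C$, of a differential field that contains the coefficients. Suppose that $v(\partial_if)\ge v(f)-\delta$ for all $f$ and $i$, where $\delta=0$ or $1$. Then $v(a)\ge-j\delta$ for every coefficient $a$ of weight $j$.*

*Proof.* Every element of $A$ of order $N$ is a sum of products of generators of order at most $N$. So it suffices to consider the generators.

Suppose that the assertion fails. Let $\beta>\delta$ be the least number such that $v(a)\ge-j\beta$ for all their coefficients. Extend $v$ to operators by putting $v(\partial_i)=-\beta$. Since $\beta>\delta$, the associated graded ring is commutative.

An element of $A$ of order $N$ has valuation exactly $-N\beta$. Its initial form depends only on its symbol, because elements of lower order have greater valuation. Setting the uniformizer equal to one, we get an injective homomorphism
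$$\sigma:R\to\Bbbk[\xi],\qquad \sigma(p)=p+\text{terms of lower degree},$$
where $\Bbbk$ is the residue field.

The ring $\mathbb C[\xi]$ is the normalization of $R$, and $\Bbbk[\xi]$ is normal. So $\sigma$ extends to $\mathbb C[\xi]$. It preserves leading terms, hence $\sigma(\xi)=\xi+b$ for some $b\in\Bbbk^n$. Condition (3) gives $b\cdot\nabla p_i(\xi^*)=0$ for all $i$, so $b=0$. Thus $\sigma(p)=p$, which contradicts the minimality of $\beta$. The lemma is proved.

For $\alpha\in\mathbb C^n$ put $\partial_\alpha p=\sum\alpha_i\,\partial p/\partial\xi_i$ and $\alpha^\perp=\{x:\alpha\cdot x=0\}$. Let $N_\alpha$ be the Zariski closure of $\epsilon(\alpha^\perp)$, and let $B_\alpha=B/N_\alpha$. A *polar component* is a prime divisor in $B$ along which some coefficient has a pole. There are finitely many of them.

**Lemma 5.** *Every polar component $\Theta$ is invariant under $N_\alpha$ for some $\alpha\ne0$, which is unique up to a factor. There is a hypersurface in $\xi$-space on which $\partial_\alpha p=0$ for all $p\in R$.*

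We call $\alpha$ the *direction* of $\Theta$.

*Proof.* Let $\vartheta$ be a local equation of $\Theta$ at a general point, and put $\alpha=(\partial_1\vartheta,\dots,\partial_n\vartheta)|_\Theta$. This vector is nonzero, since no divisor is invariant under the dense subgroup $\epsilon(\mathbb C^n)$.

Let $j$ be the least weight at which a generator has a pole along $\Theta$, and let $l$ be the highest order of such a pole. Write the part of weight $j$ of a generator $F$ as $\vartheta^{-l}h_F(\xi)+O(\vartheta^{1-l})$, and let $p_F$ be its principal symbol. The most singular terms of weight $j+1$ in $[F,G]=0$ give
$$h_F\,\partial_\alpha p_G=h_G\,\partial_\alpha p_F .$$
Thus $h_F=r\,\partial_\alpha p_F$ for all generators $F$, where $r(\xi)\neq0$ is a rational function, homogeneous of degree $1-j$.

If $j=1$, then $r(\xi^*)=0$ by (3). So in all cases $r$ has a pole along some hypersurface. On this hypersurface all the $\partial_\alpha p_F$ vanish, and hence so do all $\partial_\alpha p$ with $p\in R$.

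The hypersurface lies in the zero set of the Jacobian of $p_1,\dots,p_n$, so there are finitely many possibilities for it. The symbols of the generators define a finite map, whose restriction to any hypersurface is generically an immersion. Hence the kernel of its differential at a general point of the hypersurface is a line.

So $\alpha$ can take only finitely many directions, and its direction is constant along $\Theta$. Therefore $\Theta$ is invariant under $\epsilon(\alpha^\perp)$. The lemma is proved.

Call $f\in\mathbb C(B)$ *bounded* if $v(f)\ge0$ for every discrete valuation $v$ that satisfies the hypothesis of Lemma 4 with $\delta=0$. The bounded functions form a ring that is closed under the $\partial_i$. By Lemma 4 it contains all coefficients of $A$.

**Lemma 6.** *A bounded function $f$ is invariant under every connected algebraic subgroup $B_0\subset B$ that preserves its polar divisor. In particular, a bounded function without poles is constant.*

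*Proof.* Let $G\subset B_0$ be an additive or a multiplicative one-parameter subgroup. Complete the fibres of $B\to B/G$ to projective lines. The group $B$ acts on the completed space and preserves the added divisors. So the fields $\partial_i$ are tangent to these divisors, and $f$ has no pole along them. The other poles of $f$ are unions of fibres. Hence $f$ is regular on a general completed fibre, and so it is $G$-invariant.

Thus $f$ is invariant under the maximal connected linear subgroup of $B_0$. The quotient of $B_0$ by this subgroup is an abelian variety. The function $f$ is regular on its general coset, hence constant there. The lemma is proved.

*Proof of Theorem 2.* Let $\alpha$ run over the directions of the polar components. The preimage under $\epsilon$ of a component with direction $\alpha$ is a proper analytic subset of $\mathbb C^n$ that is invariant under $\alpha^\perp$. So it is a union of parallel hyperplanes.

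By Lemma 6 the coefficients are invariant under the identity component of $\bigcap N_\alpha$. After dividing $B$ by this subgroup, we may assume that $\pi:B\to\prod B_\alpha$ has finite kernel. Choose an isogeny $\pi':\pi(B)\to B$ such that $\pi'\pi$ is multiplication by an integer $q\geq1$. Then
$$f(\epsilon(x))=(f\circ\pi')\bigl(\pi\epsilon(x/q)\bigr).$$
The field of functions on $\pi(B)$ is generated by the fields $\mathbb C(B_\alpha)$. The component of $\pi\epsilon(x/q)$ in $B_\alpha$ depends only on $\alpha\cdot x$. Theorem 2 is proved.

If $B$ is a simple abelian variety and the coefficients are not constant, then there is a polar component, and the corresponding subgroup $N_\alpha$ must be trivial. This proves the remark made after Theorem 2.

## 4. Schrödinger Operators

In this section we suppose that $L=\Delta-V$ belongs to $A$. In Lemma 7 we find the expansion of $V$ along a pole. In Lemma 8 we show that polar components meeting obliquely are fibres of maps onto one-dimensional groups.

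We first check that the normalization (3) does no harm. The relations $[L,L_i]=0$ give $\xi\cdot\nabla_xp_i'=0$. So the $p_i'$ are Killing tensors of the flat metric, and hence polynomials in $x$. The vector $b(x)$ used to achieve (3) is therefore polynomial.

The components of $b$ are bounded, because $2b\cdot\nabla$ is the first-order part of the conjugated operator $L$. They have no poles on $B$, because their derivatives of high order vanish, whereas a transversal derivative raises the order of a pole. By Lemma 6, $b$ is constant. So all the results of Section 3 apply to $A$ without conjugation.

Let $\alpha$ be the direction of a polar component. Taking $p=\langle\xi,\xi\rangle$, we see that the hypersurface of Lemma 5 is $\langle\alpha,\xi\rangle=0$. If $\alpha$ were isotropic, it would lie on this hypersurface. Euler's identity would then give $p(\alpha)=0$ for all $p\in R$ of positive degree, contrary to ellipticity. So all directions are nonisotropic.

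The next lemma combines an argument of Taniguchi [18] with the monodromy criterion of [9, 19].

**Lemma 7.** *Consider a polar hyperplane of $V$, either on $\epsilon(\mathbb C^n)$ or on a general leaf. Let $t$ be a unit normal coordinate and let $y$ be orthonormal coordinates along the hyperplane. Then*
$$V=m(m+1)t^{-2}+\sum_{j\ge0}V_j(y)t^j,\qquad V_1=V_3=\dots=V_{2m-1}=0,$$
*for some integer $m\ge1$.*

*Proof.* By Lemma 4 with $\delta=1$, a coefficient of weight $j$ has a pole of order at most $j$. In particular, $V=\sum_{j\geq-2}V_j(y)t^j$. Since the rank is one, some $F\in A$ has a symbol that is not invariant under reflection in the hyperplane. Let $N$ be its order.

Give degree $1$ to $t^{-1}$, $\partial_t$ and $\partial_y$, and degree $0$ to functions of $y$. Then $F$ has degree $N$. Its leading part is $\sum_\beta T_\beta\eta^\beta$, where $\eta$ is the symbol of $\partial_y$. Each $T_\beta$ is a homogeneous ordinary differential operator in $t$, depending on the parameter $y$, and it commutes with
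$$L_0=\partial_t^2-V_{-2}t^{-2}.$$

The leading coefficient of an operator commuting with $L_0$ does not depend on $t$. So a nonzero homogeneous operator of degree $e$ that commutes with $L_0$ has order $e$ and is unique up to a factor. By the choice of $F$, some nonzero $T_\beta$ has odd degree $e$.

Make this operator monic and write it as $T=t^{-e}\tau(t\partial_t)$. Then $T^2=L_0^e$. Writing $V_{-2}=m(m+1)$ with $m\in\mathbb C$, we obtain
$$\tau(s)\,\tau(s-e)=\prod_{j=0}^{e-1}(s-m-1-2j)(s+m-2j).$$
The roots on the left form pairs with the odd difference $e$. So $2m+1$ is an odd integer. We may take $m\ge0$, and $m$ does not depend on $y$.

Now consider formal solutions of $L\phi=\lambda\phi$ that are Laurent series in $t$ and polynomials in $\log t$. Such a solution is determined by two arbitrary functions $\phi_-(y)$ and $\phi_+(y)$, the logarithm-free coefficients of $t^{-m}$ and $t^{m+1}$.

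Differentiation with respect to $\log t$ takes the solution with data $(\phi_-,\phi_+)$ to the solution with data $(0,\mathcal N\phi_-)$. The operator $F$ takes the solution with data $(0,\phi_+)$ to a solution whose first datum is $C\phi_+$. Here $\mathcal N$ and $C$ are differential operators in $y$ that are polynomial in $\lambda$. Since $F$ is meromorphic, it commutes with differentiation with respect to $\log t$. Hence $C\mathcal N=0$.

We claim that $C\neq0$. The equation $L_0\phi=\lambda'\phi$ has solutions $t^{m+1}+\cdots$ and $t^{-m}+\cdots$ of opposite parities. An operator $T_\beta$ of even degree preserves each of them up to a factor. A nonzero $T_\beta$ of odd degree $e$ reverses parity and is injective on solutions when $\lambda'\ne0$. So it takes the first solution to a nonzero multiple of $(\lambda')^{(e-2m-1)/2}$ times the second.

Give $\lambda$ degree $2$. The leading part of $C$ is the sum of these multiples with the factors $\eta^\beta$, where $\lambda'=\lambda-\langle\eta,\eta\rangle$. This sum is not zero. Therefore $\mathcal N=0$.

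The coefficients of $\phi=\sum\phi_it^i$ obey the recursion
$$\bigl(i(i-1)-m(m+1)\bigr)\phi_i=(\lambda-\Delta_y)\phi_{i-2}+\sum_{j\ge-1}V_j\phi_{i-2-j},$$
and $\mathcal N$ is the obstruction to solving it at $i=m+1$. Suppose that $V_{2j-1}$, with $0\le j\le m$, is the first nonzero odd coefficient of $V$. The factors on the left have the same sign for all $-m<i\le m$. So the coefficient of $\lambda^{m-j}$ in $\mathcal N$ is a nonzero multiple of $V_{2j-1}$, a contradiction.

Thus $V_{-1}=V_1=\dots=V_{2m-1}=0$. Since $V$ has a pole, $m\geq1$. The lemma is proved.

At a general point of a polar component $\Theta$ of $V$, the integer $m=m_\Theta$ depends only on $\Theta$.

**Lemma 8.** *Let $\Theta$ and $\Theta'$ be polar components of $V$ whose directions $\alpha$ and $\alpha'$ are neither parallel nor orthogonal. Then $\Theta$ and $\Theta'$ are fibres of homomorphisms of $B$ onto isogenous one-dimensional algebraic groups.*

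*Proof.* The components $\Theta$ and $\Theta'$ are the preimages of prime divisors $\theta\subset B_\alpha$ and $\theta'\subset B_{\alpha'}$. Since $\alpha^\perp+\alpha'^\perp=\mathbb C^n$, we have $N_\alpha+N_{\alpha'}=B$. So $B\to B_\alpha\times B_{\alpha'}$ is surjective. Consequently $\Theta\cap\Theta'$ is nonempty, and each of its components $Z$ dominates $\theta\times\theta'$.

We claim that $Z$ lies in a third polar component of $V$. Suppose that it does not. Take the leaf through a general point of $Z$, and put the origin at this point. By Lemma 7, near the origin
$$V=\frac{a}{\langle\alpha,x\rangle^2}+\frac{a'}{\langle\alpha',x\rangle^2}+\text{a holomorphic function},\qquad aa'\ne0.$$
The condition $V_1=0$ on the first hyperplane forces $\langle\alpha,\alpha'\rangle=0$, which is excluded.

So $Z$ lies in a third component $\Theta''$. Its direction $\alpha''$ is parallel to neither $\alpha$ nor $\alpha'$, because $Z$ dominates both $\theta$ and $\theta'$. Hence the preceding description of intersections also applies to the pairs $\Theta,\Theta''$ and $\Theta',\Theta''$. In particular, a general point of $Z$ is smooth on all three divisors.

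Identify cotangent spaces of $B$ with invariant 1-forms. Let $\Omega,\Omega',\Omega''$ be the spaces of invariant forms pulled back from $B_\alpha,B_{\alpha'},B_{\alpha''}$. Any two of these spaces have zero intersection.

At a general point of $Z$, the conormals $\omega\in\Omega$, $\omega'\in\Omega'$, $\omega''\in\Omega''$ of the three divisors are linearly dependent, since $Z$ has codimension two. After scaling we have
$$\omega''=\omega+\omega'.$$
The pairs in $\Omega\times\Omega'$ whose sum lies in $\Omega''$ form the graph of a linear bijection between subspaces of $\Omega$ and $\Omega'$. So the line $\mathbb C\omega$ determines the line $\mathbb C\omega'$, and conversely.

The first line depends only on the point of $\theta$, and the second only on the point of $\theta'$. These two points vary independently. Hence both lines are constant, and so is $\mathbb C\omega''$.

A prime divisor with constant conormal is a coset of a connected algebraic subgroup of codimension one. Let $G$, $G'$, $G''$ be the quotients of $B$ by the subgroups that correspond to $\Theta$, $\Theta'$, $\Theta''$. On the kernel of $B\to G''$ we have $\omega=-\omega'\ne0$. So the image of its identity component in $G\times G'$ is one-dimensional and maps onto both factors. Thus $G$ and $G'$ are isogenous. The lemma is proved.

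*Proof of Theorem 3.* Join two directions of polar components of $V$ by an edge if they are not orthogonal. Let $\alpha_1,\dots,\alpha_r$ be the isolated vertices of this graph. They are nonisotropic and orthogonal to all other directions. So we may take them as the first $r$ coordinate axes.

*The nonisolated directions.* Let $\Theta$ be a polar component of $V$ whose direction $\alpha$ is not isolated. By Lemma 8 it is a fibre of a homomorphism onto an elliptic curve, the multiplicative group or the additive group.

Scale $\alpha$ so that $\langle\alpha,x\rangle$ is the standard invariant coordinate $s$ on this group. Let $\wp_\Theta$ be the pullback to $B$ of the translate of $\wp(s)$, $\sin^{-2}s$ or $s^{-2}$ that has its pole on $\Theta$. This function is bounded. Indeed, the square of its derivative is a cubic polynomial in $\wp_\Theta$, so $v(\wp_\Theta)<0$ would give $v(\partial_i\wp_\Theta)<v(\wp_\Theta)$ for some $i$.

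Put
$$V'=V-\sum_\Theta m_\Theta(m_\Theta+1)\langle\alpha,\alpha\rangle\,\wp_\Theta ,$$
where the sum is over these components. By Lemma 7, $V'$ has no poles along them.

Within a connected component of the graph all the one-dimensional groups are isogenous. In the elliptic case, pass to a curve that covers all of them. Each $\wp_\Theta$ then becomes a constant plus a sum of translates of one Weierstrass function. This gives the sum over $\alpha$ in the theorem.

*The isolated directions.* The function $V'$ is bounded, and its polar components have the directions $\alpha_1,\dots,\alpha_r$. By Lemma 6 it does not depend on $x_{r+1},\dots,x_n$.

By Lemma 7 its principal parts are constant along the polar hyperplanes. So for $i\le r$ the function $\partial_iV'$ has poles only along components with direction $\alpha_i$. By Lemma 6 it depends only on $x_i$. Thus
$$V'=u_1(x_1)+\dots+u_r(x_r)+\mathrm{const},$$
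and the derivatives $u_i'$ are bounded.

*The finite-gap property.* It suffices to treat $u_1$. Put $H=\partial_1^2-u_1$; this operator commutes with $L$. We show that it commutes with all of $A$.

Let $\psi(x,\xi)$ be the formal common eigenfunction of $A$ [13], with $L_i\psi=p_i(\xi)\psi$. Its logarithmic gradient $\chi=\xi+\chi_0+\chi_{-1}+\cdots$ is a series of homogeneous rational functions of $\xi$. They are found recursively from the equations $L_i\psi=p_i\psi$ and are differential polynomials in the coefficients of the $L_i$. So they are bounded for each general $\xi$.

Consider the series $h=H\psi/\psi$. Its terms are bounded, apart from the summand $-u_1$ in the term of degree zero. Since $h\psi$ and $\psi$ are eigenfunctions of $L$ with the same eigenvalue,
$$2\chi\cdot\nabla h+\Delta h=0 .$$

Suppose that $h$ depends on $x$, and let $h_j$ be the highest term that does. Then $\xi\cdot\nabla h_j=0$. The components of $\nabla h_j$ are bounded and are annihilated by $\xi\cdot\nabla$. For general $\xi$ this field is transversal to all polar components. So $\nabla h_j$ has no poles, and by Lemma 6 it is a constant vector $\omega(\xi)$.

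For general $\xi$ and $\xi'$, the difference $h_j(\cdot,\xi)-h_j(\cdot,\xi')$ is bounded and linear in $x$. It has no poles, so it is constant. Thus $\omega$ does not depend on $\xi$. Since $\xi\cdot\omega=0$, we get $\omega=0$, a contradiction.

So $h$ is independent of $x$, and $[H,F]\psi=0$ for all $F\in A$. No nonzero operator annihilates $\psi$, hence $[H,F]=0$.

Since the rank is one, we can choose $F\in A$ whose symbol is not even in $\xi_1$. Expand $F$ in powers of $\partial_2,\dots,\partial_n$ and fix $x_2,\dots,x_n$. The coefficients are ordinary differential operators that commute with $H$, and one of them has odd order. Therefore $u_1$ is a finite-gap potential.

The last assertion of the theorem is Lemma 7. Theorem 3 is proved.
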